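# A short proof of the blockwise perturbation bound for higher-order orthogonal iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Raskutti, Yuan and Zhang gave deterministic perturbation bounds for higher-order orthogonal iteration (HOOI) in every Schatten-$q$ norm. We give a short, self-contained proof built on one affine inequality for a single update. It needs a weaker signal condition and replaces the constant $2^{(d+3)/2}$ in the subspace bound by $4$. For $q<2$ the published statement fails in two respects: the uniform subspace bound after the first sweep, and a side estimate on a constant. We give counterexamples to these and prove every other assertion.

## 1. The theorem

### 1.1 Setting

Let $Y=T+Z\in\mathbb R^{p_1\times\cdots\times p_d}$, with $d\ge2$, and put $n=d-1$. Write $Y_k,T_k,Z_k$ for the mode-$k$ unfoldings and $r_k=\operatorname{rank}T_k$. Let $U_k$ be an orthonormal basis of the column space of $T_k$, with complement $U_{k\perp}$. Put
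$$P_k=U_kU_k^\top,\qquad \lambda=\min_k\sigma_{r_k}(T_k).$$
The modes are partitioned into groups, and $T,Z$ are symmetric within each group. Modes in one group share the same $U_k$ and $U_{k\perp}$. Singleton groups give the asymmetric case.

We write $\|\cdot\|_q$ for the Schatten norm and $\|\cdot\|$ for the spectral norm. Thus $\|\cdot\|_2$ is the Frobenius norm, which we also use for tensors. The $\ell_q$ norm of the $r$ largest singular values is $\|\cdot\|_{q,r}$. A *frame* for mode $k$ is a $p_k\times r_k$ matrix $W$ with orthonormal columns. Its error is
$$\varepsilon_q(W)=\|\sin\Theta(W,U_k)\|_q=\|(I-P_k)W\|_q .$$

HOOI [2] keeps a frame $V_j$ for each mode, equal within groups. An *update* of a group with first mode $k$ forms $V=\bigotimes_{j\ne k}V_j$ from the current frames, its *inputs*. Its *output* $W$ consists of $r_k$ leading left singular vectors of $Y_kV$, and becomes the frame of that group. A *sweep* updates each group once, in order.

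Let $V_k^{(t)}$ be the frames after $t$ sweeps. For a given $t$, let $\mathcal Q_k$ multiply mode $k$ of a tensor by $V_k^{(t)}V_k^{(t)\top}$, and put $\mathcal Q=\mathcal Q_1\cdots\mathcal Q_d$. The estimate of $T$ is $\widehat T^{(t)}=\mathcal QY$.

Fix $q\in[1,\infty]$ and define
$$e_t=\max_k\varepsilon_q(V_k^{(t)}),\qquad \tilde e_0=\max_k\varepsilon_\infty(V_k^{(0)}),$$
$$\xi=\sup\{\langle Z,X\rangle:\ \|X\|_2\le1,\ \operatorname{rank}X_k\le r_k\text{ for all }k\},$$
$$\tau_{1k}=\Big\|Z_k\bigotimes_{j\ne k}U_j\Big\|_{q,r_k},\qquad \tau_1=\max_k\tau_{1k}.$$
For $1\le\ell\le n$, replace $\ell$ of the factors $U_j$ in $\tau_{1k}$ by $U_{j\perp}H_j$. Here the matrices $H_j$ have $r_j$ columns, are equal within groups, and satisfy $\|H_j\|_q\le1$. Let $\tau_{\ell+1}$ be the supremum over $k$ and all such replacements. Finally, put
$$K=2^{(d+3)/2},\qquad \beta=\frac{(K+1)\tau_1}{\lambda},\qquad c=\frac{(K+2)\tau_1}{\lambda},$$
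$$R=\sum_{\ell=1}^n\binom n\ell\beta^\ell\tau_{\ell+1},\qquad g(x)=\big(1-\min\{x^2,\tfrac12\}\big)^{-n/2}.$$

### 1.2 Previous results

**Statement A** (Luo, Raskutti, Yuan and Zhang [1, Theorem 3]). *Suppose $\tilde e_0\le1/\sqrt2$ and $\lambda\ge2^{(d+4)/2}(1+1/\sqrt2)^d\,\xi$. For $t\ge1$,*
$$e_t\le K\tau_1/\lambda+2^{-t}e_0,\tag{A1}$$
$$\|\widehat T^{(t)}-T\|_2\le\big(1+2d\,g(K\tau_1/\lambda+2^{1-t}\tilde e_0)\big)\xi.\tag{A2}$$
*If also $2^{-t}e_0\le\tau_1/\lambda$, then*
$$e_t\le\beta,\tag{A3}$$
$$\varepsilon_q(V_k^{(t)})\le2g(c)(\tau_{1k}+R)/\lambda\quad\text{for every }k,\tag{A4}$$
$$\|\widehat T^{(t)}-T\|_2\le\|\mathcal QZ\|_2+\sum_{k=1}^d\|T-\mathcal Q_kT\|_2\le(1+2d\,g(c))\xi.\tag{A5}$$
*Moreover $c^2\le1/2$.*

In [1], $g(x)$ is $(1-x^2)^{-n/2}$. Our cap only strengthens the bounds for $x<1$ and gives them a meaning for all $x$. The condition on $t$ in [1] is $t\ge C\log(e_0\lambda/\tau_1)\vee1$ for some $C$; we have taken $C=1/\ln2$.

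Zhang and Xia [3] had earlier treated Gaussian noise. Luo and Zhang [4] later proved a one-sweep reconstruction bound allowing over-specified ranks. Convergence to stationary points, a different question, is studied in [5, 6]. A remark in [1] reports that a 2021 preprint version of [7], which I have not seen, obtains polynomial dependence on $d$ in the signal condition and in (A2). I know of no proof of the whole of Statement A other than the argument in [1].

### 1.3 What is new

**Theorem 1.** *Let $1\le q\le\infty$ and $\tilde e_0\le1/\sqrt2$. Assume*
$$\lambda\ge8\cdot2^{d/2}\xi\quad\text{if }q\ge2,\qquad\qquad \lambda\ge12n\,2^{n/2}\xi\quad\text{if }q<2.$$
*Put $b_t=4\tau_1/\lambda+2^{-t}\tilde e_0$. Then for every $t\ge1$:*

**(i)** *$e_t\le b_t$, unless $q<2$ and $t=1$.*

**(ii)** *We have $\|\mathcal QZ\|_2\le\xi$ and $\|T-\mathcal Q_kT\|_2\le2g(b_{t-1})\xi$ for every $k$, and*
$$\|\widehat T^{(t)}-T\|_2^2\le\|\mathcal QZ\|_2^2+\sum_{k=1}^d\|T-\mathcal Q_kT\|_2^2 .$$

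**(iii)** *If $2^{-t}e_0\le\tau_1/\lambda$, then $\varepsilon_q(V_k^{(t)})\le2g(b_{t-1})(\tau_{1k}+R)/\lambda$ for every $k$.*

**Deduction of Statement A.** The signal condition of Statement A implies our second condition, because $4\sqrt2(1+1/\sqrt2)>9$ and $(1+1/\sqrt2)^n\ge4n/3$. Our second condition implies our first. We have $K>5$ and $\tilde e_0\le e_0$, and when $2^{-t}e_0\le\tau_1/\lambda$,
$$b_t\le b_{t-1}\le6\tau_1/\lambda\le\beta\le c.\tag{1}$$
So (i) gives (A1) and (A3), (ii) gives (A2) and (A5), and (iii) gives (A4). For $q\ge2$ we have $\tau_1\le\xi$ by (7) below. Statement A assumes more than $\lambda\ge4K\xi$, so then $c\le1/2$.

This leaves only the following claims for $q<2$: (A1) and (A3) at $t=1$, and $c^2\le1/2$. **These claims are false** (Section 4). Section 4 also shows that our signal condition for $q\ge2$ is optimal up to the factor $8$ when $d\ge8$.

**Why the proof is simpler.** The argument in [1] expands the noise into $2^{d-1}$ blocks inside the induction. This gives a polynomial inequality of degree $d-1$ involving both $e_t$ and $e_{t+1}$, coupled to a second recursion for the spectral error. A nested induction passes twice through each sweep, and reconstruction needs a further perturbation argument. Six results are imported from [8].

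Two changes remove most of this.

- We telescope instead of expanding. One update then obeys an affine inequality in the spectral error of its inputs, and a single induction suffices. The quantities $\tau_2,\dots,\tau_d$ play no role in convergence. The expansion is needed only for (A4), whose right side is that expansion.
- We bound the part of the signal that a frame misses. This one quantity controls both the angles and the reconstruction error.

Section 2 is the complete proof for $q\ge2$ and replaces the whole argument of [1]. That argument uses $\tau_j\le\xi$, which fails for $q<2$. Section 3 therefore treats a range that the earlier proof did not establish.

We use only the following textbook facts [9].

- The function $\|\cdot\|_{q,r}$ is a norm, is nonincreasing in $q$, and satisfies $\|AMB\|_{q,r}\le\|A\|\,\|M\|_{q,r}\|B\|$.
- Weyl's inequality: $\sigma_{i+j-1}(A+B)\le\sigma_i(A)+\sigma_j(B)$.
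- The singular values of $U_k^\top W$ are the cosines of the principal angles. Those of $(I-P_k)W$ and of $(I-WW^\top)U_k$ are the sines.

Three ideas are borrowed, and each is proved here. The factor $2$ in (2) is the projection bound of [8, Theorem 2]. The projection inequality in (ii) is standard in the analysis of the higher-order SVD [10]. The use of the singular vector equations in Section 3 follows Wedin [11].

## 2. The main argument

Put $\bar q=\max\{q,2\}$. This section uses only the signal condition $\lambda\ge8\cdot2^{d/2}\xi$. Define the *residual* of a mode-$k$ frame by
$$\rho_a(W)=\|(I-WW^\top)T_k\|_a/\lambda\qquad(1\le a\le\infty).$$
By symmetry, it is the same for all modes of a group, as is $\tau_{1k}$. The pseudoinverse $T_k^+$ satisfies $U_k=T_kT_k^+U_k$ and $\|T_k^+\|\le1/\lambda$. Hence
$$\varepsilon_\infty(W)\le\varepsilon_a(W)\le\rho_a(W).$$
For an update at mode $k$, write $r=r_k$ and $U=\bigotimes_{j\ne k}U_j$.

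**Lemma 2.** *If all inputs of an update satisfy $\varepsilon_\infty(V_j)\le s\le1/\sqrt2$, then its output satisfies*
$$\rho_a(W)\le2g(s)\|Z_kV\|_{a,r}/\lambda\qquad(1\le a\le\infty),\tag{2}$$
$$\rho_2(W)\le2g(s)\xi/\lambda,\tag{3}$$
$$\rho_{\bar q}(W)\le2\tau_{1k}/\lambda+s/2.\tag{4}$$

*Proof.* We have $T_k=T_kUU^\top$. The square matrix $U^\top V=\bigotimes_{j\ne k} U_j^\top V_j$ has least singular value at least $1/g(s)$. Thus
$$T_k=T_kVG,\qquad G=(U^\top V)^{-1}U^\top,\qquad\|G\|\le g(s).\tag{5}$$
Let $L=I-WW^\top$. Since $T_kV$ has rank $r$, Weyl's inequality gives $\sigma_i(LY_kV)=\sigma_{r+i}(Y_kV)\le\sigma_i(Z_kV)$. Therefore
$$\|LT_k\|_a\le g(s)\|LY_kV-LZ_kV\|_{a,r}\le2g(s)\|Z_kV\|_{a,r},$$
which is (2).

Next let $A=\bigotimes_{j\ne k}A_j$ with $A_j\in\mathbb R^{p_j\times r_j}$. If $\operatorname{rank}X\le r$, then $XA^\top$ unfolds a tensor of multilinear rank at most $(r_1,\dots,r_d)$. By the definition of $\xi$,
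$$\langle Z_kA,X\rangle\le\xi\|XA^\top\|_2.\tag{6}$$
Taking $X$ to be the rank-$r$ truncated SVD of $Z_kA$ gives
$$\|Z_kA\|_{\bar q,r}\le\|Z_kA\|_{2,r}\le\xi\|A\|.\tag{7}$$
With $A=V$, this and (2) prove (3).

Now replace the factors $V_j$ of $V$ by $P_jV_j$, one at a time:
$$V=UU^\top V+\sum_{j\ne k}\Delta_j.\tag{8}$$
Here $\Delta_j$ is a Kronecker product with $(I-P_j)V_j$ in position $j$, and $V_i$ or $P_iV_i$ in each other position $i$. So $\|\Delta_j\|\le\varepsilon_\infty(V_j)\le s$. By (7), the number $N=\|Z_kV\|_{\bar q,r}$ satisfies
$$N\le\tau_{1k}+ns\xi\qquad\text{and}\qquad N\le\xi.$$
Convexity of $g$ on $[0,1/\sqrt2]$ gives $g(s)\le1+2^{d/2}s$. Since $n\le2^{d/2}$,
$$g(s)N\le N+2^{d/2}s\xi\le\tau_{1k}+(n+2^{d/2})s\xi\le\tau_{1k}+\lambda s/4.$$
Substituting in (2) proves (4). ∎

**The iteration.** Put $s_t=\min\{b_{t-1},1/\sqrt2\}$, so that $g(s_t)=g(b_{t-1})$. We claim that
$$\text{in sweep }t,\text{ every input has }\varepsilon_\infty\le s_t\text{ and every output has }\rho_{\bar q}\le s_{t+1}.\tag{9}$$
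We induct over the updates. The initial frames have $\varepsilon_\infty\le s_1$. If the inputs of an update satisfy (9), then (3) gives $\rho_{\bar q}(W)\le\rho_2(W)<1/4$, and (4) gives
$$\rho_{\bar q}(W)\le2\tau_1/\lambda+b_{t-1}/2=b_t.$$
Thus $\varepsilon_\infty(W)\le\rho_{\bar q}(W)\le s_{t+1}\le s_t$, so $W$ is an admissible input in both sweep $t$ and sweep $t+1$. This proves (9), and hence **(i) for $q\ge2$**.

**Reconstruction.** The two terms of $\widehat T^{(t)}-T=\mathcal QZ-(I-\mathcal Q)T$ are orthogonal. The $\mathcal Q_k$ are commuting orthogonal projections, so $I-\mathcal Q\preceq\sum_k(I-\mathcal Q_k)$. This gives the displayed inequality in (ii). Moreover,
$$\|\mathcal QZ\|_2^2=\langle Z,\mathcal QZ\rangle\le\xi\|\mathcal QZ\|_2,\qquad \|T-\mathcal Q_kT\|_2=\lambda\rho_2(V_k^{(t)})\le2g(s_t)\xi,$$
the latter by (3) and (9). This proves **(ii) for all $q$**.

**The bound for each mode.** Suppose the factors of $V$ are equal within groups and satisfy $\|V_j\|\le1$ and $\|(I-P_j)V_j\|_q\le\beta$. Write $V_j=U_jC_j+\beta U_{j\perp}H_j$, with $\|C_j\|\le1$ and $\|H_j\|_q\le1$. Expanding the Kronecker product and discarding the contractions $C_j$ gives
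$$\|Z_kV\|_{q,r}\le\tau_{1k}+\sum_{\ell=1}^n\binom n\ell\beta^\ell\tau_{\ell+1}=\tau_{1k}+R.\tag{10}$$
By (2) and (9), conclusion (iii) therefore holds whenever all inputs in sweep $t$ have $\varepsilon_q\le\beta$.

Let $q\ge2$ and $2^{-t}e_0\le\tau_1/\lambda$. Inputs produced by an earlier update have $\varepsilon_q\le b_{t-1}\le\beta$, by (i) and (1). Initial frames occur only if $t=1$, and then $e_0\le2\tau_1/\lambda\le\beta$. This proves **(iii) for $q\ge2$** and completes Theorem 1 in that range. ∎

## 3. The range $1\le q<2$

Here (7) is not available in the norm $\|\cdot\|_{q,r}$. We use instead the fact that a frame produced by an update has small residual $\rho_2$, which is stronger than having small angles. Assume $q<2$ and $\lambda\ge12n\,2^{n/2}\xi$.

Consider an update in sweep $t$. Let $J$ be the set of modes $j\ne k$ that have already been updated at least once. By (9), $\rho_2(V_j)\le b_{t-1}$ for $j\in J$. Let $V^\circ$ be $V$ with $V_j$ replaced by $P_jV_j$ for every $j\in J$.

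**Lemma 3.** *If all inputs have $\varepsilon_\infty\le s\le1/\sqrt2$, then*
$$\varepsilon_q(W)\le g(s)\left(\frac{12}{11}\,\frac{\|Z_kV^\circ\|_{q,r}}{\lambda}+\frac{b_{t-1}}9\right).$$

*Proof.* Write $g=g(s)$, so that $n\xi\le\lambda/(12g)$. By (5), (7) and Weyl's inequality,
$$\sigma:=\sigma_r(Y_kV)\ge\lambda/g-\xi\ge\frac{11\lambda}{12g}.$$
Let $\Sigma$ and $F$ hold the singular values and right singular vectors corresponding to $W$. Then
$$W=Y_kVF\Sigma^{-1},\qquad F^\top=\Sigma^{-1}W^\top Y_kV.$$
Telescope as in (8), over $J$ only, to get $V=V^\circ+\sum_{j\in J}\Delta_j$. Since $(I-P_k)T_k=0$, the equation for $W$ gives
$$\sigma\,\varepsilon_q(W)\le\|Z_kVF\|_q\le\|Z_kV^\circ\|_{q,r}+\sum_{j\in J}\|Z_k\Delta_jF\|_1.$$

Let $O$ be a polar factor of $Z_k\Delta_jF$. By (6) and the equation for $F$,
$$\|Z_k\Delta_jF\|_1=\langle Z_k\Delta_j,OF^\top\rangle\le\xi\|F^\top\Delta_j^\top\|_2\le\frac\xi\sigma\Big(\|T_kV\Delta_j^\top\|_2+\|W^\top Z_kV\|_2\|\Delta_j\|\Big).$$
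The second term in parentheses is at most $\xi\rho_2(V_j)$, by (7). In the first, $T_kV\Delta_j^\top$ unfolds the tensor $T$ multiplied by $(I-P_j)V_jV_j^\top$ in mode $j$ and by contractions in the other modes. Since
$$(I-P_j)V_jV_j^\top T_j=-(I-P_j)(I-V_jV_j^\top)T_j,$$
the first term is at most $\lambda\rho_2(V_j)$. Hence
$$\varepsilon_q(W)\le\frac{\|Z_kV^\circ\|_{q,r}}\sigma+\frac{n\xi(\lambda+\xi)}{\sigma^2}\,b_{t-1}.$$
Finally, $1/\sigma\le12g/(11\lambda)$ and $n\xi(\lambda+\xi)/\sigma^2\le13g/121\le g/9$. ∎

**Proof of (i).** For $t\ge2$, every input was produced by an update. So $V^\circ=UU^\top V$ and $\|Z_kV^\circ\|_{q,r}\le\tau_1$. By (3) we may take $s=1/(6n)$, for which $g(s)\le(1-ns^2)^{-1}\le36/35$. Lemma 3 gives $\varepsilon_q(W)\le2\tau_1/\lambda+b_{t-1}/2=b_t$.

**Proof of (iii).** If $t\ge3$, all inputs have $\varepsilon_q\le\beta$ by (i) and (1), and Section 2 applies. If $t\le2$, then $e_0\le4\tau_1/\lambda\le\beta$, and there are two cases.

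- Suppose $R\le\tau_1$. By (2) and (10), inputs with $\varepsilon_q\le\beta$ yield an output with $\varepsilon_q\le4\cdot2^{n/2}\tau_1/\lambda=K\tau_1/\lambda\le\beta$. So every frame has $\varepsilon_q\le\beta$, and Section 2 again applies.
- Suppose $R>\tau_1$. Then $b_{t-1}\le6R/\lambda$ by (1). Inequality (10) applies to $V^\circ$, whose factors are initial frames or matrices $P_jV_j$. Lemma 3 with $s=s_t$ gives (iii), because $12/11+6/9<2$.

This completes the proof of Theorem 1. ∎

## 4. Two examples

In both examples the groups are singletons, and $u,w$ is an orthonormal basis of $\mathbb R^2$.

**The omitted claims are false.** Fix $q<2$ and $\delta=1/100$. Let $x_1,\dots,x_r,y_1,\dots,y_r$ be an orthonormal basis of $\mathbb R^{2r}$, and put
$$T=\sum_{i=1}^r x_i\otimes u\otimes x_i,\qquad Z=\frac\delta{\sqrt r}\sum_{i=1}^r(x_i+y_i)\otimes w\otimes x_i.$$
Both tensors have multilinear rank $(r,1,r)$. We have
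$$\lambda=1,\qquad \xi=\|Z\|_2=\sqrt2\,\delta,\qquad \tau_{11}=\tau_{13}=0,\qquad \tau_{12}=\delta.$$
For $d=3$ the constant in the signal condition of Statement A is less than $57$, so that condition holds.

Start with the true frames in modes 1 and 3, and with $\sqrt{1-\delta^2}\,u+\delta w$ in mode 2. Then $e_0=\tilde e_0=\delta=\tau_1/\lambda$. Thus $t=1$ meets the iteration requirement of [1] for every value of $C$, and each of (A1) and (A3) implies $e_1\le9\delta$.

In the first update, however, $Y_1V$ has the $r$ orthogonal columns
$$\sqrt{1-\delta^2}\,x_i+\delta^2r^{-1/2}(x_i+y_i),$$
each of length at most $2$. All $r$ principal angles therefore have sine at least $\delta^2r^{-1/2}/2$. Hence
$$e_1\ge\tfrac12\delta^2r^{1/q-1/2},$$
which is unbounded as $r\to\infty$.

Replacing $w$ by $u$ in $Z$ leaves $\lambda$ and $\xi$ unchanged, but gives $\tau_{11}=\sqrt2\,\delta\,r^{1/q-1/2}$. For large $r$ this refutes both $c^2\le1/2$ and $\tau_1\le\xi$.

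**The factor $2^{d/2}$ in the signal condition is necessary.** Put $v=(u+w)/\sqrt2$ and $v'=(u-w)/\sqrt2$, and let
$$T=u^{\otimes d},\qquad Z=-2^{-d/2}\,v'\otimes v^{\otimes n}.$$
Then $\lambda=1=2^{d/2}\xi$ and $K\tau_1=4\cdot2^{-d/2}$, for every $q$. Start with $v$ in every mode, so that $e_0=\tilde e_0=1/\sqrt2$. The first update computes
$$Y_1V=2^{-d/2}(\sqrt2\,u-v')=2^{-d/2}v,$$
so $e_1\ge1/\sqrt2$. For $d\ge8$, the right side of (A1) is at most $1/4+1/(2\sqrt2)<1/\sqrt2$. Thus (A1), and with it Theorem 1(i), fails if the signal condition is weakened to $\lambda\ge2^{d/2}\xi$.
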